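\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lee}{\preccurlyeq}

\begin{document}
\begin{center}
{\Large\bf Rigidity of filtrations for stochastic equations
indexed by negative integers and driven by toral automorphisms}
\end{center}
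\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equation $\eta_k=\xi_k\eta_{k-1}$, $k\le 0$, on the torus $\T^d$,
where the $\xi_k$ are independent random automorphisms whose common law has finite
support and generates a torsion-free Zariski dense subgroup of $\SL_d(\Z)$.
The uniform solution has a trivial remote past, but no change of noise makes it strong.
We classify the resulting non-standard filtrations completely. Two of them are
isomorphic if and only if the equations differ by a periodic change of variables in
$\GL_d(\Z)$. Each equation can be solved in the filtration of the other if and only if
the same holds with $\GL_d(\Q)$.
\end{abstract}

\noindent{\footnotesize Keywords and phrases: Tsirelson's equation, non-standard filtration,
co-adapted coupling, product of random matrices, rigidity.\\
AMS subject classifications: Primary 60J05, 37A35; secondary 60B15, 37H15.}

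\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:SE}
\eta_k=\xi_k\eta_{k-1},\qquad k\in-\N,
\end{equation}
in which $\eta_k$ is a point of a compact group and the $\xi_k$ are independent random
transformations of that group. When the $\xi_k$ are translations, this is Tsirelson's
equation in discrete time. Hirayama and Yano \cite{HY}, completing work of Yor \cite{Y}
and Akahori, Uenishi and Yano \cite{AUY}, showed that an extremal solution is then made of the
noise and one further random variable, which is uniform on a compact subgroup.

This extra randomness need not be a property of the solution itself. \'Emery and
Schachermayer \cite{ES1} found that in Tsirelson's example it disappears when the noise is
chosen differently. The intrinsic object is the filtration of the solution, and
the intrinsic questions are the following.
\begin{itemize}
\item[\bf (Q1)] Can the solution be made strong by a change of noise?
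\item[\bf (Q2)] When can each of two equations be solved in the filtration of the other?
\item[\bf (Q3)] When do two equations generate isomorphic filtrations?
\end{itemize}
These are instances of Vershik's problem of classifying filtrations that cannot be
distinguished on any finite time interval \cite{V3,V4}.

We answer all three questions when the $\xi_k$ are automorphisms of a torus, drawn from a
finite set that generates a torsion-free Zariski dense group. The answer to (Q1) is negative.
The answers to (Q2) and (Q3) say that the abstract filtration remembers the equation:
it determines the dimension of the torus, the matrices and their probabilities, up to
a linear change of variables. Earlier work on such filtrations, recalled in
Section~\ref{sec:earlier}, distinguishes some of them by invariants of entropy type.
We know of no earlier complete classification of a family of non-standard filtrations
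of random walks.

Section~\ref{sec:main} contains the definitions and the main theorems.
Section~\ref{sec:linear} gives two elementary lemmas on linear maps.
Section~\ref{sec:back} reviews earlier results on filtrations and on random matrices.
The main theorems are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Notations and terminology}

Let $\N=\{0,1,\dots\}$ and $\T^d=\R^d/\Z^d$. We write $|x|$ for the distance from
$x\in\T^d$ to $0$, and $\|\cdot\|$ for Euclidean and operator norms.
A probability law $\mu$ on $\SL_d(\Z)$, $d\ge2$, is \emph{admissible} if its support $S$ is
finite and generates a torsion-free group $\Gamma$ that is Zariski dense in $\SL_d(\R)$.
Its top Lyapunov exponent is denoted by $\lambda$; it is positive.
Throughout, $\mu$ and $\mu'$ are admissible laws, and $d',S',\Gamma',\lambda'$ are the
objects attached to $\mu'$.

A \emph{uniform solution for $\mu$ in a filtration $(\cH_k)_{k\le0}$} is an adapted
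pair $(\eta_k),(\xi_k)$ satisfying \eqref{eq:SE}, such that $\eta_k$ is uniform on $\T^d$
and $\xi_k$ has law $\mu$ and is independent of $\cH_{k-1}$. Uniform solutions exist and
are unique in law. We put
\[
\cF^\mu_k=\sigma(\eta_j,\xi_j:j\le k),\qquad
\cG^\mu_k=\cF^\mu_k\vee\sigma(U_j:j\le k),
\]
where $(U_j)$ is an auxiliary independent sequence of i.i.d.\ uniform variables on $[0,1]$.
A \emph{realization of $\mu'$ in $\mu$} is a uniform solution for $\mu'$ in $\cG^\mu$.

Two filtrations are \emph{isomorphic} if some isomorphism of their measure algebras at time
$0$ matches their $\sigma$-fields at each time $k$. Neither isomorphisms nor realizations
are required to commute with the time shift, or to send the noise to a function of the noise.

A \emph{gauge from $\mu$ to $\mu'$} is a periodic sequence $(M_k)$ of invertible
$d\times d$ matrices such that, for every $k$,
\begin{equation}\label{eq:gauge}
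\mu' \text{ is the image of } \mu \text{ under } g\mapsto M_k\,g\,M_{k-1}^{-1}.
\end{equation}
In particular $d=d'$. If the $M_k$ have integer entries, then
\begin{equation}\label{eq:linreal}
\eta'_k=M_k\eta_k,\qquad \xi'_k=M_k\xi_kM_{k-1}^{-1}
\end{equation}
is a realization of $\mu'$ in $\mu$.

\subsection{Basic facts}

{\bf 1).} Automorphisms preserve the uniform law, so $\eta_k$ is independent of the whole
noise. Moreover $\cF^\mu_k=\sigma(\eta_k)\vee\sigma(\xi_j:j\le k)$. This is the same
decomposition as in Case~(A) of \cite{HY}.

{\bf 2).} Distinct automorphisms differ at almost every point. Hence $\cF^\mu$ is the
natural filtration of the Markov chain $(\eta_k)$.

{\bf 3).} The $\sigma$-field $\cF^\mu_k$ is obtained from $\cF^\mu_{k-1}$ by adjoining an
independent variable with law $\mu$. On a finite time interval, therefore, $\cF^\mu$
depends up to isomorphism only on the list of weights of $\mu$, and $\cG^\mu$ does not
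depend on $\mu$ at all.

\subsection{Classification of the filtrations}

A filtration is \emph{standard} if it is isomorphic to one that is immersed in the
filtration of a sequence of independent random variables; see \cite{ES2}.
Our first theorem answers (Q1).

\begin{Thm}\label{thm:ns}
The remote past $\bigcap_k\cF^\mu_k$ is trivial. Nevertheless, there is no uniform solution
for $\mu$ in any filtration generated by a sequence of independent random variables.
In particular $\cF^\mu$ is not standard.
\end{Thm}

The next theorem answers (Q2).

\begin{Thm}\label{thm:Q}
If $\mu'$ has a realization in $\mu$, then $d'\lambda'\le d\lambda$.
Furthermore, the following are equivalent:
\begin{itemize}
\item[\rm(i)] each of $\mu,\mu'$ has a realization in the other;
\item[\rm(ii)] $d=d'$ and there is a gauge from $\mu$ to $\mu'$ in $\GL_d(\Q)$.
\end{itemize}
In this case every realization $(\eta'_k)$ of $\mu'$ in $\mu$ is asymptotically affine:
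there are a gauge $(Q_k)$ with integer entries and points $b_k\in\T^d$ such that
\begin{equation}\label{eq:affine}
\eta'_k-Q_k\eta_k-b_k\longrightarrow0\quad\text{in probability as }k\to-\infty .
\end{equation}
\end{Thm}

The answer to (Q3) is our principal result.

\begin{Thm}\label{thm:Z}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cF^\mu$ and $\cF^{\mu'}$ are isomorphic;
\item[\rm(ii)] $\cG^\mu$ and $\cG^{\mu'}$ are isomorphic;
\item[\rm(iii)] $d=d'$ and there is a gauge from $\mu$ to $\mu'$ in $\GL_d(\Z)$.
\end{itemize}
If $S$ contains the identity matrix $I$, then {\rm(iii)} means that $\mu$ and $\mu'$ are
conjugate by a single element of $\GL_d(\Z)$.
\end{Thm}

\begin{Rem}
In general a gauge need not be constant. For example, if $d$ is even, the process
$(-1)^k\eta_k$ solves \eqref{eq:SE} with noise $(-\xi_k)$ and generates the same filtration
as $(\eta_k)$.
\end{Rem}

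\subsection{The case of the two-dimensional torus}

For integers $a,b\ge2$, let $\mu_{a,b}$ give mass $1/2$ to each of
\[
A=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\b&1\end{pmatrix}.
\]
These matrices generate a free group of rank two, so $\mu_{a,b}$ is admissible.
Its filtration grows by one fair coin toss at each step.

\begin{Cor}
The laws $\mu_{a,b}$ and $\mu_{a',b'}$ have realizations in each other if and only if
$ab=a'b'$. If their filtrations are isomorphic, then also $\gcd(a,b)=\gcd(a',b')$.
In particular, the filtrations of $\mu_{2,8}$ and $\mu_{4,4}$ can be immersed in each other
but are not isomorphic.
\end{Cor}

\begin{proof}
By \eqref{eq:gauge}, a gauge conjugates $A^{-1}B$ to the corresponding matrix for $(a',b')$
or to its inverse. The trace of $(A^{-1}B)^{\pm1}$ is $2-ab$. The greatest common divisor of the
entries of $(A^{-1}B)^{\pm1}-I$ is $\gcd(a,b)$, and it is invariant under conjugation by
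$\GL_2(\Z)$. Conversely, if $ab=a'b'$, a diagonal integer matrix conjugates either law to the
other, and \eqref{eq:linreal} gives the immersions.
\end{proof}

\section{Some discussion on linear maps}\label{sec:linear}

The first lemma turns approximate identities between integer matrices into exact ones.
No independence is assumed in it.

\begin{Lem}\label{lem:int}
Let $x$ be uniform on $\T^d$, and let $A$ be a random $d\times d$ integer matrix.
For $R\ge1$ and $t>0$,
\[
P\bigl(A\ne0,\ \|A\|\le R,\ |Ax|\le t\bigr)\le 2t\,(3R)^{d^2}.
\]
\end{Lem}

\begin{proof}
For a fixed $A\neq0$, some coordinate of $Ax$ is uniform on $\T$. Sum over the possible
values of $A$.
\end{proof}

The second lemma combines the self-correction argument of Blum, Luby and Rubinfeld
\cite{BLR} with the stability argument of Hyers \cite{Hy}. Let $B_r=[-r,r]^d$.

\begin{Lem}\label{lem:cauchy}
Let $\Phi:\R^d\to\R^d$ be Borel and $\vartheta>0$. Call $h\in B_2$ \emph{good} if
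\[
\|\Phi(h+k)-\Phi(h)-\Phi(k)\|\le\vartheta
\]
for a set of $k\in B_{100d}$ of relative measure at least $0.9$. Suppose that the points that
are not good have relative measure less than $2^{-d-1}$ in $B_2$. Then there is a matrix $L$
such that $\|\Phi(h)-Lh\|\le C_d\vartheta$ for all good $h\in B_1$.
\end{Lem}

\begin{proof}
Every $u\in B_2$ is a sum $h+h'$ of two good points, because $B_2\cap(u-B_2)$ has relative
measure at least $2^{-d}$. Choose such a decomposition and put $F(u)=\Phi(h)+\Phi(h')$.
A translation by a vector of $B_2$ moves at most a proportion $0.01$ of $B_{100d}$ out of
$B_{100d}$. Hence
\[
\|\Phi(k+u)-\Phi(k)-F(u)\|\le2\vartheta
\]
for a set of $k\in B_{100d}$ of relative measure at least $0.79$. Intersecting such sets gives three
conclusions. First, $\|F(u+v)-F(u)-F(v)\|\le6\vartheta$ whenever $u,v,u+v\in B_2$.
Second, $\|F(h)-\Phi(h)\|\le3\vartheta$ for good $h$. Third, $F$ is bounded, since $\Phi$ is
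bounded on a subset of $B_{100d}$ of relative measure $0.99$.

Put $Le_j=F(e_j)$ and $f(t)=F(te_j)-tF(e_j)$, so that $f(1)=0$. For $t\in[0,1]$, the vector
$2f(t)$ is within $12\vartheta$ of $f(2t)$ if $t\le1/2$, and of $f(2t-1)$ otherwise.
As $f$ is bounded, $\sup_{[0,1]}\|f\|\le12\vartheta$. Approximate additivity now gives
$\|F(h)-Lh\|\le C_d\vartheta$ on $B_1$.
\end{proof}

\section{Filtrations and products of random matrices}\label{sec:back}

\subsection{Earlier work on filtrations}\label{sec:earlier}

Vershik discovered that a filtration with trivial remote past need not be standard, and he
gave a criterion for standardness \cite{V1}. Its formulation in terms of couplings, which
goes back to Tsirelson's notion of cosiness \cite{Ts}, is in \cite{ES2}. We use the easy half
of that criterion.

A random walk along the orbits of an action with discrete spectrum, such as an action by
translations, gives a standard filtration when its remote past is trivial; see \cite{V2} and
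compare \cite{ES1,HR}. The classical non-standard examples are random walks in random scenery.
They are due to Vershik for the free group and to Heicklen and Hoffman \cite{HH} for $\Z$.
Heicklen, Hoffman and Rudolph \cite{HHR} proved that the entropy of the scenery is an invariant
of the filtration. Vershik and Gorbulsky \cite{VG} treated Bernoulli sceneries on $\Z^d$ and on
nilpotent groups by means of scaled entropy, and so distinguished the dimensions $d$.
The number $d\lambda$ in Theorem~\ref{thm:Q} plays the role of such an entropy.
The main part of our work is to pass from this one number to the equation itself.

\subsection{General lemmas}

Let $W_m$ be a product of $m$ independent matrices with law $\mu$, and let $S^m$ be its support.
Matrices act on the right on the projective space of row vectors. By the singular value
decomposition, every matrix $w$ can be written
\begin{equation}\label{eq:svd}
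w=\|w\|\,u\,\ell(w)+O(s_2(w)),
\end{equation}
where $u$ is a unit column vector, $\ell(w)$ is a unit row vector, and $s_2(w)$ is the second
singular value. We have $\|wv\|\ge\|w\|\,|\ell(w)v|$ for all $v$, and
$\|wv\|\le s_2(w)\|v\|$ if $\ell(w)v=0$. Let $\nu_m$ be the law of the direction of $\ell(W_m)$.

The following results are due to Furstenberg, Guivarc'h and Raugi; see
\cite[Chapters III and VI]{BL} and \cite{BQ}.

\begin{Thm}\label{thm:RM}
{\rm(i)} Almost surely $m^{-1}\log\|W_m\|\to\lambda>0$ and
$m^{-1}\log s_2(W_m)\to\lambda_2<\lambda$.

{\rm(ii)} Let $\pi(w)$ be one of $w$, $w^{\mathsf T}$, $(w^{\mathsf T})^{-1}$ acting on $\R^d$, or
conjugation by $w$ or by $w^{-1}$ acting on trace-free matrices. Then
$m^{-1}E\log\|\pi(W_m)v\|$ converges, uniformly in unit vectors $v$, to a limit
$\lambda_\pi>0$. In the first two cases $\lambda_\pi=\lambda$.

{\rm(iii)} The laws $\nu_m$ converge weakly to a law $\nu$ with $\nu=\sum_g\mu(g)\,\nu g$.
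There are $C,c>0$ such that $\nu\{\ell:|\ell v|\le t\}\le Ct^c$ for all unit vectors $v$ and
all $t>0$.
\end{Thm}

Let $0<\kappa<\lambda_\pi$. Apply (ii) to one large $m$, expand $e^{-sx}$ to first order in
$s$, and iterate. This gives, for all small $s>0$,
\begin{equation}\label{eq:neg}
E\,\|\pi(W_m)v\|^{-s}\le Ce^{-s\kappa m}\|v\|^{-s},\qquad m\ge0 .
\end{equation}
In particular, for trace-free matrices $Y\ne0$,
\begin{equation}\label{eq:Ad}
\frac{\|W_mYW_m^{-1}\|}{\|Y\|}\to\infty,\quad
\frac{\|W_m^{-1}YW_m\|}{\|Y\|}\to\infty\quad\text{in probability, uniformly in }Y .
\end{equation}

The next lemma is a form of the known spectral gap for walks on the torus; see \cite{FS}.

\begin{Lem}\label{lem:gap}
Let $T_m$ be the operator on $\ell^2(\Z^d\setminus\{0\})$ with kernel
$T_m(a,b)=P(aW_m=b)$, where $a,b$ are row vectors. Then $\|T_m\|\to0$.
\end{Lem}

\begin{proof}
Apply Schur's test with the weight $\|a\|^{-s}$. The two sums to be bounded are
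$E\|aW_m\|^{-s}$ and $E\|bW_m^{-1}\|^{-s}$, and \eqref{eq:neg} applies to both.
\end{proof}

Let $K$ be the group of real matrices $\gamma$ with $|\det\gamma|=1$ and $\nu\gamma=\nu$.
For any $\gamma$ with $|\det\gamma|=1$, let $\theta(\gamma)$ be the total mass of the measure
$\nu\gamma\wedge\nu$.

\begin{Lem}\label{lem:theta}
{\rm(i)} If $g,\tilde g$ both have law $\mu$, with any joint law, then
$E\,\theta(\tilde g\gamma g^{-1})\le\theta(\gamma)$.

{\rm(ii)} $\theta(\gamma)\le C\|\gamma\|^{-c}$. The group $K$ is compact, $K\cap\Gamma=\{I\}$,
and there is $\theta_*\in(0,1)$ with $\theta\le\theta_*$ on $\Gamma\setminus\{I\}$.

{\rm(iii)} Let $m_j\to\infty$. If $L_j\to L\ne0$, then $\nu_{m_j}L_j\to\nu L$, and $\nu L$ is
carried by a hyperplane if $L$ is singular. If $\gamma_j\in\Gamma$ and
$\nu_{m_j}\gamma_j\to\nu$, then $\gamma_j=I$ for large $j$.
\end{Lem}

\begin{proof}
(i) We have $\nu\gamma=E[\nu\tilde g\gamma]$ and $\nu=E[\nu g]$. Hence
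$\nu\gamma\wedge\nu\ge E[\nu\tilde g\gamma\wedge\nu g]$, and the measure in brackets has mass
$\theta(\tilde g\gamma g^{-1})$.

(ii) Choose unit vectors $u,v$ such that $\|\ell\gamma\|\ge\|\gamma\|\,|\ell u|$ for all
$\ell$ and $\|\gamma v\|\le1$. Put $t=\|\gamma\|^{-1/2}$ and $A=\{\ell:|\ell v|\le t\}$.
If $|\ell u|>t$, then the direction of $\ell\gamma$ lies in $A$. Thus
$\theta(\gamma)\le\nu(A)+\nu\gamma(A^c)\le2Ct^c$. It follows that $K$ is compact. The group
$K\cap\Gamma$ is then finite, hence trivial. Finally, only finitely many
$\gamma\in\Gamma\setminus\{I\}$ have $\theta(\gamma)>1/2$, and none of them has $\theta(\gamma)=1$.

(iii) The first assertion follows from the continuous mapping theorem, because $\ell L\ne0$
for $\nu$-almost every $\ell$. For the last, every limit point of $\gamma_j/\|\gamma_j\|$ must be
invertible. So $(\gamma_j)$ is bounded, and its limit points lie in $K\cap\Gamma$.
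\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We first show that two solutions which are close at a fixed time with probability near one
were exponentially close in the distant past. For a realization, this implies that
$\eta'_{-n}$ is essentially a function of $\eta_{-n}$. We then show that on small scales this function
preserves the hyperplanes that the future noise fails to expand at the top rate. This forces it
to be locally linear, and the spectral gap forces its linear part to be constant.

\subsection{A coupling inequality}

A \emph{coupling on $[-n,0]$} is a pair $(x_k),(y_k)$, $-n\le k\le0$, of uniform solutions for
$\mu$ in the same filtration. The two noises may be correlated in any way, and so may
$x_{-n}$ and $y_{-n}$.

\begin{Prop}\label{prop:coupling}
For $0<\kappa<\lambda$ and $\eps>0$ there are $N$ and $\delta>0$ such that, for all large $n$,
every coupling on $[-n,0]$ satisfies
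\[
(1-\theta_*)\,P\bigl(|x_{-n}-y_{-n}|>e^{-\kappa n}\bigr)\le P\bigl(|x_{-N}-y_{-N}|>\delta\bigr)+\eps .
\]
\end{Prop}

\begin{proof}
We begin with a drift function in the style of Eskin and Margulis \cite{EM}.
Fix $\kappa_1\in(\kappa,\lambda)$, and let $\Pi f(h)=\sum_g\mu(g)f(gh)$ for $h\in\T^d$.
By \eqref{eq:neg} there are $s,m$ such that $u_0(h)=|h|^{-s}$ satisfies
$\Pi^mu_0\le e^{-s\kappa_1m}u_0+C$. The constant accounts for points bounded away from $0$.
Then $u=\sum_{j<m}e^{s\kappa_1j}\Pi^ju_0$ satisfies $u_0\le u\le Cu_0$ and
$\Pi u\le e^{-s\kappa_1}u+C$. Thus $f_t=\min(1,e^{-s\kappa_1t}u)$ satisfies
\begin{equation}\label{eq:drift}
\Pi f_{t-1}\le f_t+Ce^{-s\kappa_1t}.
\end{equation}
Define
\[
v_t(\gamma;x,y)=\min\bigl(\theta(\gamma),f_t(y-\gamma x)\bigr),\qquad
V_t(x,y)=\sup_{\gamma\in\Gamma}v_t(\gamma;x,y).
\]
Fix $x,y$, and let $g,\tilde g$ both have law $\mu$. Then $V_{t-1}(gx,\tilde gy)$ is the supremum
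over $\gamma\in\Gamma$ of
\[
X_\gamma=v_{t-1}(\tilde g\gamma g^{-1};gx,\tilde gy)
=\min\bigl(\theta(\tilde g\gamma g^{-1}),\,f_{t-1}(\tilde g(y-\gamma x))\bigr).
\]
By Lemma~\ref{lem:theta}(i) and \eqref{eq:drift},
$EX_\gamma\le v_t(\gamma;x,y)+Ce^{-s\kappa_1t}$.

Call $\gamma$ \emph{relevant} if $X_\gamma>t^{-2}$ for some value of $(g,\tilde g)$ in
$S\times S$. By Lemma~\ref{lem:theta}(ii), a relevant $\gamma$ satisfies $\|\gamma\|\le Ct^C$ and
$|y-\gamma x|\le Ct^Ce^{-\kappa_1t}$. If two different elements are relevant, their difference
sends $x$ within $2Ct^Ce^{-\kappa_1t}$ of $0$. By Lemma~\ref{lem:int}, this forces $x$ into a set
$N_t$, not depending on $y$, of measure at most $Ct^Ce^{-\kappa_1t}$. Therefore
\[
E\,V_{t-1}(gx,\tilde gy)\le V_t(x,y)+t^{-2}+Ce^{-s\kappa_1t}+1_{N_t}(x).
\]
Apply this at each step of the coupling, conditionally on the past. Since $x_{-t}$ is uniform,
the errors are summable. For $N$ large, independently of $n$ and of the coupling, we obtain
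\[
E\,V_N(x_{-N},y_{-N})\le E\,V_n(x_{-n},y_{-n})+\eps .
\]
Now $V_N(x,y)=1$ if $|x-y|\le\delta:=e^{-\kappa_1N}$. Also $V_n\le1$ everywhere, and for large
$n$ we have $V_n(x,y)\le\theta_*$ whenever $|x-y|>e^{-\kappa n}$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
By Lemma~\ref{lem:gap} and Fourier expansion, $\Pi^mf\to\int f$ in $L^2$ for every
$f\in L^2(\T^d)$. By the Markov property the remote past is trivial.

Suppose that $(\eta_k)$ is a uniform solution in the filtration of independent variables $(Z_k)$.
Replace $(Z_j)_{j\le-n}$ by an independent copy and keep the later variables. This gives a second
solution $(\tilde\eta_k)$. The pair is a coupling on $[-n,0]$, with $\eta_{-n}$ and
$\tilde\eta_{-n}$ independent. For fixed $N$, the variable $\eta_{-N}$ is a limit in probability of
functions of finitely many $Z_j$. So $|\eta_{-N}-\tilde\eta_{-N}|\to0$ in probability as
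$n\to\infty$. This contradicts Proposition~\ref{prop:coupling} with $\eps<1-\theta_*$.
\end{proof}

\subsection{Continuity of a realization}

Fix a realization of $\mu'$ in $\mu$, and call $Z_k=(\xi_k,U_k)$ the \emph{noise}. By fact~{\bf 1)},
$\eta'_k$ and $\xi'_k$ are Borel functions of $\eta_k$ and $(Z_j)_{j\le k}$. Write
\[
\eta'_{-n}=\Psi_n\bigl(\eta_{-n},(Z_j)_{j\le-n}\bigr),\qquad
\varphi_n=\Psi_n\bigl(\,\cdot\,,(Z_j)_{j\le-n}\bigr).
\]
Any uniform point $x$ independent of $Z$ may be taken as the value of $\eta_{-n}$, and it then
determines a copy of the realization. For $m\le n$ put
\[
w=\xi_{-n+m}\cdots\xi_{-n+1},\qquad w'(x)=\xi'_{-n+m}\cdots\xi'_{-n+1}.
\]
Given $x$ and $(Z_j)_{j\le-n}$, the matrix $w'(x)$ has the law of $W'_m$. Almost surely
\begin{equation}\label{eq:equiv}
\varphi_{n-m}(wx)=w'(x)\,\varphi_n(x).
\end{equation}

We enlarge the probability space freely. A \emph{continuation} is a noise that agrees with
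$Z$ up to time $-n$ and afterwards is independent of everything introduced so far.
A \emph{displacement} is a random vector $h\in\R^d$. It may depend on the noises, but $x$ must
be independent of all the noises and displacements taken together. Then $x+h$ may be used in place
of $x$, and $wh$ is a displacement for the point $wx$ at time $-n+m$.

All objects depend on $n$, which tends to infinity, and ``w.h.p.''\ means with probability tending
to one. We write $A\lee B$ if for every $\eps>0$ we have $A\le e^{\eps n}B$ w.h.p.

\begin{Lem}\label{lem:cell}
Let $(x,Z)$ and $(y,\tilde Z)$ be two copies of $(\eta_{-n},(Z_j)_{j\le-n})$, with any joint law.
If $|x-y|\le e^{-(\lambda+\eps)n}$ w.h.p.\ for some $\eps>0$, then
$|\Psi_n(x,Z)-\Psi_n(y,\tilde Z)|\lee e^{-\lambda'n}$.
\end{Lem}

\begin{proof}
Continue both copies with the same fresh noise. For fixed $N$, the two values of $\eta_{-N}$ are at
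distance at most $\|W_{n-N}\|\,|x-y|$, which tends to $0$ in probability. The function $\Psi_N$ is
a limit in probability of continuous functions of $\eta_{-N}$ and finitely many $Z_j$ (embed
$\T^{d'}$ in a Euclidean space). So the distance between the two values of $\eta'_{-N}$ also tends
to $0$ in probability. The two copies of $(\eta'_k)$ form a coupling on $[-n,0]$. Apply
Proposition~\ref{prop:coupling} to $\mu'$.
\end{proof}

Let $h$ be uniform in the ball of radius $\rho=\rho_n\le1/4$, independent of everything else.
We claim that for every $\eps>0$
\begin{equation}\label{eq:volume}
P\bigl(|\varphi_n(x+h)-\varphi_n(x)|\le e^{(\eps-\lambda')n}\bigr)
\le C\rho^{-d}e^{d'(\eps-\lambda')n}+o(1).
\end{equation}
By Lemma~\ref{lem:cell} we may compute $\varphi_n(x+h)$ with an independent copy of the noise, at
the cost of doubling the threshold. The pair $(x,x+h)$ has density at most $C\rho^{-d}$.
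Two independent uniform points with independent noises have independent uniform images.
This proves \eqref{eq:volume}.

For $\rho=e^{-(\lambda+\eps)n}$ the left side of \eqref{eq:volume} tends to $1$ by
Lemma~\ref{lem:cell}. Letting $\eps\to0$ gives $d'\lambda'\le d\lambda$, which is the first
assertion of Theorem~\ref{thm:Q}.

The next lemma extends the continuity to exponentially larger displacements.

\begin{Lem}\label{lem:holder}
There is $C$ such that, for all sufficiently small $\alpha>0$ and all displacements with
$\|h\|\le e^{(\alpha-\lambda)n}$ w.h.p.,
\[
|\varphi_n(x+h)-\varphi_n(x)|\le e^{(C\alpha-\lambda')n}\quad\text{w.h.p.}
\]
\end{Lem}

\begin{proof}
The constants in this proof do not depend on $\alpha$.

\emph{Step 1.} We find a random $\gamma\in\Gamma'$ such that w.h.p.
\begin{equation}\label{eq:weak}
\|\gamma^{\pm1}\|\le e^{C\alpha n},\qquad
|\varphi_n(x+h)-\gamma\varphi_n(x)|\le e^{(C\alpha-\lambda')n}.
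\end{equation}
Put
\begin{equation}\label{eq:m}
m_\alpha=\lfloor 2\alpha n/(\lambda-\lambda_2)\rfloor .
\end{equation}
Take two continuations, with products $w_i,w'_i$ of length $m_\alpha$ ($i=1,2$). By
Theorem~\ref{thm:RM}(iii), the reciprocal of the angle between $\ell(w_1)$ and $\ell(w_2)$ is
bounded in probability. So w.h.p.\ we can write $h=h_1+h_2$, where the $h_i$ are displacements with
$\ell(w_i)h_i=0$ and $\|h_i\|\lee e^{(\alpha-\lambda)n}$. Then
\begin{equation}\label{eq:slow}
\|w_ih_i\|\le s_2(w_i)\|h_i\|\lee e^{-\lambda(n-m_\alpha)-\alpha n}.
\end{equation}
Lemma~\ref{lem:cell} at time $-n+m_\alpha$, together with \eqref{eq:equiv}, gives
\[
|w_1'(x+h_1)\varphi_n(x+h_1)-w_1'(x)\varphi_n(x)|\lee e^{-\lambda'(n-m_\alpha)}.
\]
The same bound holds for $w'_2$ and the points $x+h$, $x+h_1$. As $S'$ is finite,
\eqref{eq:weak} holds with
\[
\gamma=w'_2(x+h)^{-1}\,w'_2(x+h_1)\,w'_1(x+h_1)^{-1}\,w'_1(x).
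\]

\emph{Step 2.} We show that $\gamma=I$ w.h.p. Take a new continuation, with products $w$,
$w'=w'(x)$ and $w''=w'(x+h)$ of length $m=\lfloor\sqrt\alpha\,n\rfloor\le n/2$. We have
$\|wh\|\le e^{(4\alpha-\lambda)(n-m)}$ w.h.p. So Step 1 applies at time $-n+m$ and provides an
element $\tilde\gamma\in\Gamma'$ for the points $wx$ and $w(x+h)$. By \eqref{eq:equiv} and
\eqref{eq:weak}, the integer matrix $A=w''\gamma-\tilde\gamma w'$ satisfies w.h.p.
\[
\|A\|\le e^{C\sqrt\alpha\,n},\qquad |A\varphi_n(x)|\le e^{(C\sqrt\alpha-\lambda')n}.
\]
The point $\varphi_n(x)$ is uniform. For small $\alpha$, Lemma~\ref{lem:int} therefore gives
$w''\gamma=\tilde\gamma w'$ w.h.p.

Insert \eqref{eq:svd} for $w'$ and $w''$ into this identity. The relative errors in
\eqref{eq:svd} are w.h.p.\ at most $e^{-c\sqrt\alpha\,n}$. Multiplication by $\gamma$ or
$\tilde\gamma$ increases them by a factor of at most $e^{C\alpha n}$. For small $\alpha$, the angle between
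$\ell(w'')\gamma$ and $\ell(w')$ therefore tends to $0$ in probability. Conditionally on all the
variables introduced before the new continuation, $\gamma$ is fixed, and $\ell(w')$ and $\ell(w'')$ both have
law $\nu'_m$. So $\nu'_m\gamma\to\nu'$ in probability. By Lemma~\ref{lem:theta}(iii), $\gamma=I$ w.h.p.
\end{proof}

Let $\Phi_n(h)\in\R^{d'}$ be the shortest representative of $\varphi_n(x+h)-\varphi_n(x)$.
Define $\Phi_{n-m}$ in the same way, with base point $wx$.

\begin{Lem}\label{lem:labels}
There are $\alpha_0,\beta_0>0$ with the following property. Let $m\le\beta_0n$, and let $h$ be a
displacement with $\|h\|\le e^{(\alpha_0-\lambda)n}$ w.h.p. Then w.h.p.
\[
w'(x+h)=w'(x)\quad\text{and}\quad\Phi_{n-m}(wh)=w'(x)\,\Phi_n(h).
\]
\end{Lem}

\begin{proof}
Apply Lemma~\ref{lem:holder} to $h$ at time $-n$ and to $wh$ at time $-n+m$. By \eqref{eq:equiv},
the matrix $A=w'(x+h)-w'(x)$ satisfies
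$|A\varphi_n(x)|\le e^{(C\alpha_0+C\beta_0-\lambda')n}$ w.h.p. Also $\|A\|\le2e^{C\beta_0n}$.
For small $\alpha_0,\beta_0$, Lemma~\ref{lem:int} gives $A=0$ w.h.p. The second identity then holds
modulo $\Z^{d'}$. Both of its sides tend to $0$, so it holds in $\R^{d'}$.
\end{proof}

\subsection{Local linearity}

From now on assume (i) of Theorem~\ref{thm:Q}. Then $d\lambda=d'\lambda'$, and by symmetry we may
suppose $d'\le d$. We shall see shortly that $d'=d$, so the argument will apply to every
realization in either direction. Fix $\alpha>0$ so small that $2\alpha\le\alpha_0$,
$\alpha<\lambda$ and $m_\alpha\le\beta_0n$, and put
\[
\rho_n=e^{(\alpha-\lambda)n}.
\]
Write $A\approx B$ for $\|A-B\|\lee e^{-\lambda'n}$. If $h$ is uniform in the ball of radius $\rho_n$,
then \eqref{eq:volume}, applied with each $\eps<\alpha$, gives
\begin{equation}\label{eq:nondeg}
\|\Phi_n(h)\|^{-1}\lee e^{(\lambda'-\alpha)n}.
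\end{equation}

For a continuation with products $w,w'$ of length $m_\alpha$, put $\ell=\ell(w)$ and
$\ell'=\ell(w'(x))$. For displacements $h,\tilde h$ of norm $\lee\rho_n$ we have
\begin{equation}\label{eq:hyper}
\ell h=\ell\tilde h\quad\Longrightarrow\quad\ell'\Phi_n(h)\approx\ell'\Phi_n(\tilde h).
\end{equation}
Indeed, $w(h-\tilde h)$ satisfies the bound \eqref{eq:slow}. So Lemmas~\ref{lem:cell} and
\ref{lem:labels} give
\[
\|w'(x)(\Phi_n(h)-\Phi_n(\tilde h))\|\lee e^{-\lambda'(n-m_\alpha)}.
\]
It remains to use $\|w'v\|\ge\|w'\|\,|\ell'v|$ and $\|w'(x)\|^{-1}\lee e^{-\lambda'm_\alpha}$.

\begin{Lem}\label{lem:add}
We have $d'=d$ and $\lambda'=\lambda$. For all displacements $h,k$ of norm $\lee\rho_n$,
\[
\Phi_n(h+k)\approx\Phi_n(h)+\Phi_n(k).
\]
\end{Lem}

\begin{proof}
Take $d+1$ continuations, giving covectors $\ell_i,\ell'_i$ for $0\le i\le d$. The $\ell_i$ are
independent with law $\nu_{m_\alpha}$, and the $\ell'_i$ are independent with law $\nu'_{m_\alpha}$.
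The limits $\nu,\nu'$ give no mass to hyperplanes. Hence the determinant of any $d$ of the $\ell_i$,
or of any $d'$ of the $\ell'_i$, has a reciprocal that is bounded in probability. The changes of
basis below therefore do not affect the relations $\lee$ and $\approx$.

Let $v_1,\dots,v_d$ be the basis with $\ell_0v_j=1$ and $\ell_iv_j=0$ for $i\notin\{0,j\}$.
It does not depend on $x$. By \eqref{eq:hyper}, adding a multiple of $v_j$ to a displacement does not
change $\ell'_i\Phi_n$, up to $\approx$, for $i\notin\{0,j\}$.

If $d'<d$, these $d-1$ covectors $\ell'_i$ span the dual of $\R^{d'}$. Moving along $v_1,\dots,v_d$
in turn, we get $\Phi_n(h)\approx0$ for every $h$ of norm $\lee\rho_n$. This contradicts
\eqref{eq:nondeg}. So $d'=d$, and hence $\lambda'=\lambda$.

Write $\ell'_0=\sum_{j\ge1}a_j\ell'_j$ and $F_j(t)=a_j\ell'_j\Phi_n(tv_j)$. For a displacement
$h=\sum_jt_jv_j$ we have
\begin{equation}\label{eq:web}
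a_j\ell'_j\Phi_n(h)\approx F_j(t_j),\qquad\ell'_0\Phi_n(h)\approx\sum_jF_j(t_j).
\end{equation}
By \eqref{eq:hyper} for $\ell_0$, the last sum depends, up to $\approx$, only on
$\ell_0h=\sum_jt_j$. Thus $F_j(t)\approx F_1(t)$ and $F_1(s)+F_2(t)\approx F_1(s+t)$. So each
$F_j$ is additive up to $\approx$. By the first relation in \eqref{eq:web}, so is $\Phi_n$.
\end{proof}

Define
\[
\cL=\{L:\ |\det L|=1,\ \nu'L=\nu\}.
\]
This set is either empty or a left coset of $K$, so it is compact.

\begin{Lem}\label{lem:L}
There are Borel maps $L_n$ from $\T^d$ to matrices of determinant $\pm1$, and $\beta_1>0$, such that
$\operatorname{dist}(L_n(x),\cL)\to0$ in probability and, for $m\le\beta_1n$,
\begin{equation}\label{eq:cocycle}
\|L_{n-m}(wx)-w'(x)L_n(x)w^{-1}\|\lee e^{Cm-\alpha n}.
\end{equation}
\end{Lem}

\begin{proof}
Let $D_n$ be the matrix with columns $\Phi_n(\rho_ne_j)/\rho_n$. Apply Lemma~\ref{lem:cauchy} to
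$\Phi_n(\rho_n\,\cdot)$ with $\vartheta=e^{(\eps-\lambda)n}$. By Lemma~\ref{lem:add} and Fubini's
theorem, its hypothesis holds w.h.p., and $h/\rho_n$ is good w.h.p.\ for each displacement $h$ of norm
at most $\rho_n$. Hence
\begin{equation}\label{eq:D}
\Phi_n(h)\approx D_nh\qquad\text{for every displacement with }\|h\|\le\rho_n .
\end{equation}
By Lemma~\ref{lem:cell}, replacing the past noise by an independent copy changes $D_n$ by
$\lee e^{-\alpha n}$. By Fubini's theorem we can freeze that copy at a suitable value. So we may
assume that $D_n=D_n(x)$ is a function of $x$ alone, and \eqref{eq:D} remains true.
By \eqref{eq:nondeg}, $\|D_n(x)\|^{-1}\lee1$.

Take one more continuation. Apply \eqref{eq:hyper} with $\tilde h=0$, and \eqref{eq:D}, to an
orthogonal basis of $\ker\ell$ made of vectors of length $\rho_n$. This shows that the restriction of
$\ell'D_n(x)/\|D_n(x)\|$ to $\ker\ell$ tends to $0$ in probability. Given $x$, the covectors $\ell$ and
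$\ell'$ have laws $\nu_{m_\alpha}$ and $\nu'_{m_\alpha}$. In particular
$\|D_n(x)\|/\|\ell'D_n(x)\|$ is bounded in probability. So the angle between $\ell'D_n(x)$ and
$\ell$ tends to $0$, and $\nu'_{m_\alpha}D_n(x)\to\nu$ in probability.

By Lemma~\ref{lem:theta}(iii), $D_n(x)/\|D_n(x)\|$ therefore approaches the compact set of
matrices $L$ of norm one with $\nu'L=\nu$. All of these are invertible. Thus
$L_n=D_n/|\det D_n|^{1/d}$ is defined w.h.p.\ and approaches $\cL$. Put $L_n=I$ where it is not defined.

Finally take $h=\rho_ne^{-Cm}e_j$, with $C$ so large that $\|wh\|\le\rho_n\le\rho_{n-m}$.
Lemma~\ref{lem:labels} and \eqref{eq:D} give
\[
\|D_{n-m}(wx)-w'(x)D_n(x)w^{-1}\|\lee e^{Cm-\alpha n}.
\]
Since $\|D_n(x)\|^{-1}\lee1$ and $\det w=\det w'(x)=1$, normalizing gives \eqref{eq:cocycle} when
$\beta_1$ is small.
\end{proof}

\subsection{Construction of a gauge}

\begin{Lem}\label{lem:const}
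There is a periodic sequence $\Lambda_n\in\cL$ such that $L_n(x)-\Lambda_n\to0$ in probability
and, for each fixed $m$,
\begin{equation}\label{eq:det}
w'(x)=\Lambda_{n-m}\,w\,\Lambda_n^{-1}\quad\text{w.h.p.}
\end{equation}
For some real $c\neq0$, the matrices $M_{-n}=c\Lambda_n$ form a gauge with integer entries.
\end{Lem}

\begin{proof}
\emph{Step 1: reduction to a finite set.} Let $\cL_0$ be the set of $L\in\cL$ such that for every
$m$ and every $w\in S^m$ there is $w'\in S'^m$ with $w'Lw^{-1}\in\cL$. For fixed $m$, the matrix $w$ in
\eqref{eq:cocycle} is independent of $x$ and takes each value in $S^m$ with positive probability.
By compactness, $\operatorname{dist}(L_n(x),\cL_0)\to0$ in probability.

We claim that $\cL_0$ is finite. If $k\in K$ and $wkw^{-1}\in K$ for all $w\in\bigcup_mS^m$, then
the trace-free part of $k$ vanishes by \eqref{eq:Ad}, so $k=\pm I$. A decreasing sequence of closed
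subgroups of a compact Lie group is eventually constant. So there are finitely many words
$w_1,\dots,w_r$ with
\[
K\cap w_1^{-1}Kw_1\cap\dots\cap w_r^{-1}Kw_r=\{\pm I\}.
\]
If $L,\tilde L\in\cL_0$ admit the same partners $w'_1,\dots,w'_r$ for these words, then
$L^{-1}\tilde L$ lies in this intersection. There are only finitely many choices of partners, which
proves the claim.

\emph{Step 2: constancy.} Let $\Lambda_n(x)$ be a point of $\cL_0$ nearest to $L_n(x)$. For fixed
$m$, finiteness and \eqref{eq:cocycle} give
\begin{equation}\label{eq:exact}
\Lambda_{n-m}(wx)=w'(x)\Lambda_n(x)w^{-1}\quad\text{w.h.p.}
\end{equation}
Given $w$ and $L$, at most one $w'\in\Gamma'$ satisfies $w'Lw^{-1}\in\cL$. Indeed, this condition
determines $\nu'w'$, and $K'\cap\Gamma'=\{I\}$. So there are deterministic maps
$a_w:\cL_0\to\cL_0$ with $\Lambda_{n-m}(wx)=a_w(\Lambda_n(x))$ w.h.p.

Let $\chi_{n,L}$ be the indicator function of $\{\Lambda_n=L\}$. Then, in $L^2(\T^d)$,
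\[
\chi_{n-m,L}=\sum_{w\in S^m}P(W_m=w)\sum_{\tilde L:\,a_w(\tilde L)=L}\chi_{n,\tilde L}\circ w^{-1}+o(1).
\]
The nonzero Fourier coefficients of the double sum are dominated by
$\sum_{\tilde L}T_m|\hat\chi_{n,\tilde L}|$. Therefore
\[
\limsup_n\operatorname{Var}(\chi_{n,L})\le|\cL_0|^2\|T_m\|^2 .
\]
By Lemma~\ref{lem:gap} the right side tends to $0$ as $m\to\infty$. So $\Lambda_n(x)$ is w.h.p.\
equal to a deterministic $\Lambda_n$, and \eqref{eq:exact} becomes \eqref{eq:det}.

\emph{Step 3: periodicity and rationality.} Take $m=1$. Since $\cL_0$ is finite, for all large $n$
the law $\mu'$ is the image of $\mu$ under $g\mapsto\Lambda_{n-1}g\Lambda_n^{-1}$. Also
$\Lambda_{n-1}=a_g(\Lambda_n)$ for any fixed $g\in S$. An infinite backward orbit of a self-map of a
finite set is periodic. After changing finitely many terms, $(\Lambda_n)$ is periodic, with period
$p$ say, and defines a gauge.

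For $w\in S^p$ the matrix $w'=\Lambda_nw\Lambda_n^{-1}$ lies in $\Gamma'$. The linear equations
$Xw=w'X$, $w\in S^p$, have integer coefficients. Their solutions are the matrices $\Lambda_nY$ with $Y$
commuting with $S^p$, and such $Y$ are scalar by \eqref{eq:Ad}. Hence a nonzero multiple $c\Lambda_n$
has integer entries. The same $c$ works for all $n$, because
$\Lambda_{n-1}\in\Gamma'\Lambda_n\Gamma$.
\end{proof}

This proves that (i) implies (ii) in Theorem~\ref{thm:Q}. Conversely, a rational gauge and its
inverse become integral after multiplication by suitable integers. Then \eqref{eq:linreal} gives (i).

\subsection{From local to global linearity}

To prove \eqref{eq:affine} we need \eqref{eq:det} over long time intervals.

\begin{Lem}\label{lem:long}
For every $\tau\in(0,1)$, the identity \eqref{eq:det} holds for any $m=m_n\le(1-\tau)n$.
\end{Lem}

\begin{proof}
Let $Y_n(x)$ be the trace-free part of $\Lambda_n^{-1}L_n(x)$. For fixed $m$, \eqref{eq:cocycle}
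and \eqref{eq:det} give
\begin{equation}\label{eq:Y}
\|Y_{n-m}(wx)-wY_n(x)w^{-1}\|\lee e^{-\alpha n}.
\end{equation}
The matrix $w$ is independent of $x$, and it is also independent of $wx$. So by \eqref{eq:Ad}, if $m$
is large, the inequalities
\[
\|wY_n(x)w^{-1}\|\ge2\|Y_n(x)\|,\qquad\|w^{-1}Y_{n-m}(wx)w\|\ge2\|Y_{n-m}(wx)\|
\]
both hold with probability as close to $1$ as we wish, uniformly in $n$. Together with \eqref{eq:Y},
they say that each of $\|Y_n(x)\|$ and $\|Y_{n-m}(wx)\|$ is at least twice the other, up to an
error $\lee e^{-\alpha n}$. Hence $\|Y_n(x)\|\lee e^{-\alpha n}$. The matrix $\Lambda_n^{-1}L_n(x)$
tends to $I$ and has determinant $\pm1$, so
\[
\|L_n(x)-\Lambda_n\|\lee e^{-\alpha n}.
\]

Insert this into \eqref{eq:cocycle}. For a small $\beta_2>0$ and all $m\le\beta_2n$, we find that
$w'(x)-\Lambda_{n-m}w\Lambda_n^{-1}\to0$ in probability. This difference has rational entries with
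bounded denominators, so it vanishes w.h.p. A bounded number of such time intervals cover any interval
$[-n,-n+m]$ with $m\le(1-\tau)n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:Q}]
Let $t\to\infty$ and $n=Jt$, where $J$ is a large fixed integer. Let $w$ be the product of the
noise from time $-n$ to time $-t$, and put $\delta=e^{-2\lambda t}$.

\emph{Step 1: w.h.p.\ the set $\{wh:\|h\|\le\rho_n\}$ is $\delta$-dense in $\T^d$.}
Let $\sigma_w$ be the image on $\T^d$, under $w$, of the uniform law on the cube $B_{\rho_n/d}$.
For $a\in\Z^d\setminus\{0\}$ and $0<s\le1$ we have
\[
|\hat\sigma_w(a)|\le\min\Bigl(1,\frac{C}{\rho_n\|aw\|}\Bigr)\le C(\rho_n\|aw\|)^{-s}.
\]
Use \eqref{eq:neg} with $\kappa=\lambda-\alpha/4$. For large $J$ it gives
$E|\hat\sigma_w(a)|\le Ce^{-s\alpha n/2}$, where $s$ does not depend on $J$.

Let $\psi$ be the convolution square of the uniform density on the ball of radius $\delta/2$. It is
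supported in the ball of radius $\delta$, and $\sum_a|\hat\psi(a)|=\psi(0)\le C\delta^{-d}$. Hence
\[
E\,\|\psi*\sigma_w-1\|_\infty\le C\delta^{-d}e^{-s\alpha n/2}\longrightarrow0
\]
if $J$ is large. This proves the claim.

\emph{Step 2: global additivity.} Let $y,z_1,z_2$ be independent uniform points of $\T^d$,
independent of the noise, and put $x=w^{-1}y$. By Step 1 there are displacements $h_1,h_2$ of norm
at most $\rho_n$ with $|wh_i-z_i|\le\delta$ w.h.p. By Lemma~\ref{lem:add},
\[
|\varphi_n(x+h_1+h_2)-\varphi_n(x+h_1)-\varphi_n(x+h_2)+\varphi_n(x)|\lee e^{-\lambda n}.
\]
By Lemma~\ref{lem:long}, the matrix $w'$ is w.h.p.\ the same for these four points. Its norm is
$\lee e^{\lambda(n-t)}$. Multiply by it and use \eqref{eq:equiv}. Then use Lemma~\ref{lem:cell}
at time $-t$ to replace $wh_i$ by $z_i$. We obtain
\[
\varphi_t(y+z_1+z_2)-\varphi_t(y+z_1)-\varphi_t(y+z_2)+\varphi_t(y)\longrightarrow0
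\quad\text{in probability}.
\]

Let $F=e^{2\pi if}$, where $f$ is a coordinate of $\varphi_t$. The last display implies
$E\sum_a|\hat F(a)|^4\to1$. Since $\sum_a|\hat F(a)|^2=1$, we get $\max_a|\hat F(a)|\to1$ in
probability. So $F$ is close in $L^2$ to a unimodular multiple of a character. Thus there are
integer matrices $Q_{-t}$ and points $b_{-t}$ such that $\varphi_t(y)-Q_{-t}y-b_{-t}\to0$ in
probability. At first these depend on the past noise. By Lemma~\ref{lem:cell} we may compute them
from an independent copy of that noise, and then freeze the copy. So they can be taken deterministic.

\emph{Step 3: $(Q_k)$ is a gauge.} Fix $g\in S$ and put $g'=\Lambda_{t-1}g\Lambda_t^{-1}$. By
\eqref{eq:equiv} and \eqref{eq:det}, the variable $(g'Q_{-t}-Q_{-t+1}g)y$ is within $o(1)$ of a
constant, in probability. A nonzero integer matrix would give it a uniformly distributed coordinate.
Hence $g'Q_{-t}=Q_{-t+1}g$ for large $t$.

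This says that $R_t=\Lambda_t^{-1}Q_{-t}$ satisfies $R_{t-1}=gR_tg^{-1}$ for all $g\in S$. By
\eqref{eq:Ad}, for a suitable $m$ the trace-free part of each of $R_t$ and $R_{t+m}$ has at least
twice the norm of the other. So $R_t$ is scalar, and it does not depend on $t$ for large $t$. It is
not zero, because $\eta'_{-t}$ is uniform. After changing finitely many terms, $(Q_k)$ is a gauge with
integer entries.
\end{proof}

\subsection{Isomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
If (iii) holds, the solution \eqref{eq:linreal} generates $\cF^\mu$, which gives (i).
Adjoining the auxiliary noise shows that (i) implies (ii).

Assume (ii), and identify the two filtrations. Then $(\eta'_k)$ is a realization of $\mu'$ in
$\mu$, and $(\eta_k)$ is a realization of $\mu$ in $\mu'$. By Theorem~\ref{thm:Q}, $d=d'$ and there are
integer gauges $(Q_k),(Q'_k)$ such that
\[
\eta'_k-Q_k\eta_k-b_k\to0,\qquad\eta_k-Q'_k\eta'_k-b'_k\to0
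\]
in probability. Gauges are bounded sequences, so $(Q'_kQ_k-I)\eta_k$ is within $o(1)$ of a constant.
Since $\eta_k$ is uniform, $Q'_kQ_k=I$ for all sufficiently negative $k$. By periodicity,
$Q_k\in\GL_d(\Z)$ for every $k$. This is (iii).

Finally let $(M_k)$ be any gauge. Then $M_{k+m}W_mM_k^{-1}$ has the law of $W'_m$. Letting
$m\to\infty$ in \eqref{eq:svd} gives $\nu'=\nu M_k^{-1}$ for all $k$. If $I\in S$, then
$M_kM_{k-1}^{-1}$ belongs to $\Gamma'$ and preserves $\nu'$. By Lemma~\ref{lem:theta}(ii) it equals
$I$, so the gauge is constant.
\end{proof}

\end{document}
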